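\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{\bf Theorem}
\newtheorem{cons}{Construction}[section]
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}[section]
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A Short Proof for the Four-Group Decodable Distributed Differential Space-Time Codes of Rajan and Rajan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rajan and Rajan constructed rate one, four-group decodable, fully diverse distributed differential space-time codes with scaled unitary codewords for every power of two number of relays. Their proof uses a determinant inequality, a recursive factorization of determinants and representations of extended Clifford algebras. The same result, for the same codes, is proved here without any of these tools. One matrix identity gives the decoding rule and the scaled unitary property. It also reduces full diversity to the fact that two nonzero vectors are unequal if they have different lengths or opposite directions. The conditions on the relay matrices are checked by multiplying $2\times2$ block matrices.
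\end{abstract}

\begin{IEEEkeywords}
Cooperative diversity, differential modulation, group decodability, space-time coding.
\end{IEEEkeywords}

\section{Introduction}
\label{sec1}

\IEEEPARstart{S}{uppose} that a source reaches its destination through $R$ single antenna relays, and that no node knows the fading gains. In the protocol of Jing and Hassibi \cite{JiH}, the relays forward linear transforms of what they hear, so that the destination observes a space-time codeword. Differential versions of this protocol, which reduce or remove the need for channel knowledge, are due to Kiran and Rajan \cite{KiR}, Oggier and Hassibi \cite{OgH}, and Jing and Jafarkhani \cite{JiJ}. In \cite{RaR}, Rajan and Rajan admitted scaled unitary codewords into this setting. For every $R=2^\lambda$ they obtained fully diverse Distributed Differential Space-Time Codes (DDSTCs) whose symbols are decoded in four separate groups.

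Their proof has three parts. Four-group decodability is taken from earlier work, where it is established by induction in \cite{RTR} and through extended Clifford algebras in \cite{RaR2}. Full diversity, announced in \cite{RaR5}, is proved by bounding the determinant of a codeword difference in terms of the determinants of its blocks, factoring those recursively, and inspecting the factors. The relay matrices are found in \cite{RaR4,RaR} by identifying the design with the left regular representation of an extended Clifford algebra, and then using the center and an automorphism of that algebra. Later work on asynchronous networks \cite{RaRofdm} quotes these properties from \cite{RaR}.

This paper gives a self-contained proof of all three parts, as follows.
\begin{itemize}
\item The Gram matrix of the design is a sum of four squares, one for each group. This splits the decoding metric (Theorem \ref{thm_design}).
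\item The same identity gives scaled unitary codewords. Full diversity follows by comparing the lengths of two vectors, with no determinant or eigenvalue to compute (Theorem \ref{thm_signal}). This is the main simplification.
\item The relay matrices are written down and verified directly, with no auxiliary algebra (Theorem \ref{thm_relay}).
\end{itemize}

The designs, signal sets and relay matrices are those of \cite{RaR}. The designs come from \cite{RTR}, which combines the ABBA construction \cite{TBH} with the doubling construction \cite{KiR2}. Related signal sets for collocated antennas appear in \cite{YGT}. The block multiplication that starts our proof is Alamouti's \cite{Ala}, and it is applied to commuting blocks in \cite{KiR2,RTR,RaR}. Building weight matrices from commuting involutions, and studying diversity one group at a time, are familiar from the theory of multigroup decodable codes \cite{KaR,RaRmulti}. What we add is the length argument, which we have not seen applied to these codes, and the resulting short route to the whole theorem.

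\subsection{Organization of the paper}
Section \ref{sec2} recalls the transmission scheme, and Section \ref{sec3} states the result to be proved. Section \ref{sec4} contains the constructions and the entire proof. Section \ref{sec5} compares it with the original proof and notes an extension.

\subsection{Notation}
The superscripts $*$, $T$ and $H$ stand for conjugate, transpose and conjugate transpose. We write $\ii=\sqrt{-1}$, $\otimes$ for the Kronecker product, $\|\cdot\|$ for the Euclidean norm, and $j\oplus l$ for the bitwise exclusive or of two nonnegative integers. Coordinates in $\mathbb{C}^L$ are numbered from $0$, and $\bb e_0,\dots,\bb e_{L-1}$ is the standard basis.

\section{System model with a scaled unitary codebook}
\label{sec2}

We use the model of \cite{RaR}, with block length equal to $R$. The codebook $\mathscr{C}$ is a finite set of $R\times R$ matrices. Starting from a unit vector $\bb s_0$ and $a_0=1$, the source conveys $\bb U_t\in\mathscr{C}$ in cycle $t$ by sending
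\[
\bb s_t=\frac{1}{a_{t-1}}\bb U_t\bb s_{t-1},
\qquad \bb U_t^H\bb U_t=a_t^2\bb I_R,\quad a_t>0.
\]
Relay $m$ applies a unitary matrix $\bb A_m$ to its received vector if $m\le M$, and to the conjugate of that vector if $m>M$. The destination observes $\bb y_t=\bb X_t\bb h+\bb n_t$. Here $\bb h$ collects the gains and power factors, $\bb n_t$ is noise, and
\[
\bb X_t=[\,\bb A_1\bb s_t\ \cdots\ \bb A_M\bb s_t\ \ \bb A_{M+1}\bb s_t^*\ \cdots\ \bb A_R\bb s_t^*\,].
\]
If every $\bb U\in\mathscr{C}$ satisfies
\begin{equation}
\label{eq_relay}
\begin{aligned}
\bb A_m\bb U&=\bb U\bb A_m &&(m\le M),\\
\bb A_m\bb U^*&=\bb U\bb A_m &&(m>M),
\end{aligned}
\end{equation}
then $\bb X_t=\bb U_t\bb X_{t-1}/a_{t-1}$. The destination therefore decodes, without knowing $\bb h$, by minimizing
\begin{equation}
\label{eq_metric}
\Bigl\|\bb y_t-\frac{1}{a_{t-1}}\bb U\bb y_{t-1}\Bigr\|^2
\end{equation}
over $\bb U\in\mathscr{C}$, taking $a_{t-1}$ from its last decision.

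\section{Problem Statement}
\label{sec3}

\begin{defn}
A linear design is a matrix $\bb S(\bb u)$ that depends $\mathbb{R}$-linearly on a real vector $\bb u$. Split $\bb u$ into four groups $\bb u_1,\dots,\bb u_4$ of equal size. Let $\bb S_k(\bb p)$ be the value of the design when the $k$-th group is $\bb p$ and the other groups are zero, so that $\bb S(\bb u)=\sum_k\bb S_k(\bb u_k)$. A code $\{c\,\bb S(\bb u)\}$, $c>0$, is \emph{four-group encodable} if the $\bb u_k$ range independently over finite sets. It is \emph{four-group decodable} if, in addition, \eqref{eq_metric} is minimized by minimizing it with $\bb U=c\,\bb S_k(\bb u_k)$ separately for each $k$.
\end{defn}

The main result of \cite{RaR} consists of its Theorems 2 and 3 together with four-group decodability. It says that for every $R=2^\lambda$, $\lambda\ge1$, and every $n\ge1$, the code of size $(2n)^4$ given by Constructions \ref{cons_design} and \ref{cons_signal} below has the following properties.
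\begin{enumerate}
\item It has rate one ($R$ complex variables in an $R\times R$ design), and it is four-group encodable and decodable.
\item Its codewords are scaled unitary and can be normalized to meet the power constraint $\mathrm{E}[a_t^2]=1$.
\item It is fully diverse: the difference of two distinct codewords is invertible.
\item There are unitary relay matrices satisfying \eqref{eq_relay}, and these work for every signal set used with the design.
\item The initial vector $\bb s_0=[1\ 0\ \cdots\ 0]^T$ makes $\bb X_0$ unitary.
\end{enumerate}
As in \cite{RaR}, full diversity refers to this rank condition, and no claim is made that the coding gain is optimal.

\section{Explicit construction and proof}
\label{sec4}

Throughout this section $R=2^\lambda$ and $L=R/2$. Theorem \ref{thm_design} gives property 1), Theorem \ref{thm_signal} gives 2) and 3), and Theorem \ref{thm_relay} gives 4) and 5).

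\subsection{The linear design}

\begin{cons}[{\cite{RTR,RaR}}]
\label{cons_design}
For a vector of length one put $\bb D(x_0)=[x_0]$. For a vector $\bb x$ with halves $\bb x'$ and $\bb x''$ put
\[
\bb D(\bb x)=\begin{bmatrix}\bb D(\bb x')&\bb D(\bb x'')\\ \bb D(\bb x'')&\bb D(\bb x')\end{bmatrix}.
\]
For $\bb u_1,\dots,\bb u_4\in\mathbb{R}^L$, let $\bb V=\bb D(\bb u_1+\ii\bb u_2)$, $\bb W=\bb D(\bb u_3+\ii\bb u_4)$ and
\[
\bb S(\bb u)=\begin{bmatrix}\bb V&-\bb W^H\\ \bb W&\bb V^H\end{bmatrix}.
\]
The codewords are $c\,\bb S(\bb u)$, for a fixed constant $c>0$.
\end{cons}

The $(j,l)$ entry of $\bb D(\bb x)$ is $x_{j\oplus l}$. This follows by induction, because the leading bit of $j\oplus l$ is $0$ on the diagonal blocks and $1$ on the other two. In other words,
\begin{equation}
\label{eq_D}
\bb D(\bb x)=\sum_{j=0}^{L-1}x_j\bb P_j,\qquad\text{where }\ \bb P_j\bb e_l=\bb e_{j\oplus l}.
\end{equation}
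The permutation matrices $\bb P_j$ are real and symmetric, commute with one another, and square to $\bb I_L$. Hence $\bb V^H=\bb V^*$ and $\bb W^H=\bb W^*$, and all four blocks of $\bb S(\bb u)$ commute with each other and with every $\bb P_j$. The first column of $\bb S(\bb u)$ lists the $R$ complex variables, so the rate is one.

\begin{thm}
\label{thm_design}
For all $\bb u_1,\dots,\bb u_4\in\mathbb{R}^L$,
\begin{equation}
\label{eq_gram}
\bb S(\bb u)^H\bb S(\bb u)=\bb I_2\otimes\sum_{k=1}^4\bb D(\bb u_k)^2 .
\end{equation}
Consequently, for every $\bb z\in\mathbb{C}^R$,
\begin{equation}
\label{eq_pyth}
\|\bb S(\bb u)\bb z\|^2=\sum_{k=1}^4\|\bb S_k(\bb u_k)\bb z\|^2,
\end{equation}
and the code is four-group decodable whenever the four groups are chosen independently.
\end{thm}

\begin{IEEEproof}
The blocks commute, so they multiply like the scalars of the Alamouti design:
\[
\bb S(\bb u)^H\bb S(\bb u)=\bb I_2\otimes(\bb V^*\bb V+\bb W^*\bb W).
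\]
Since $\bb V=\bb D(\bb u_1)+\ii\bb D(\bb u_2)$ has commuting real and imaginary parts, $\bb V^*\bb V=\bb D(\bb u_1)^2+\bb D(\bb u_2)^2$, and likewise for $\bb W$. This is \eqref{eq_gram}. Setting three groups to zero shows that the $k$-th term of \eqref{eq_gram} is $\bb S_k(\bb u_k)^H\bb S_k(\bb u_k)$, which gives \eqref{eq_pyth}.

Now take $\bb z=c\,\bb y_{t-1}/a_{t-1}$. Expanding the squares and using \eqref{eq_pyth}, the metric \eqref{eq_metric} equals
\[
\|\bb y_t-\bb S(\bb u)\bb z\|^2=\sum_{k=1}^4\|\bb y_t-\bb S_k(\bb u_k)\bb z\|^2-3\|\bb y_t\|^2,
\]
and the four terms can be minimized separately.
\end{IEEEproof}

\subsection{Signal sets and full diversity}

\begin{cons}[{\cite{RaR5,RaR}}]
\label{cons_signal}
Choose radii $0<r_1<\dots<r_n$ with $\sum_q r_q^2=n$. Let each group $\bb u_k$ range independently over
\[
\Lambda=\{\pm r_q\,\bb e_{(q-1)\bmod L}\ :\ q=1,\dots,n\}.
\]
\end{cons}

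Every point of $\Lambda$ lies on a coordinate axis, and two distinct points of the same length are opposite. The proof of full diversity needs nothing else about $\Lambda$.

\begin{thm}
\label{thm_signal}
The codewords $c\,\bb S(\bb u)$, $\bb u\in\Lambda^4$, are scaled unitary, with $\mathrm{E}[a_t^2]=4c^2$ when they are equally likely.\footnote{Thus $c=1/2$ meets the power constraint for every $R$. The constant used in \cite{RaR} is $c=1/\sqrt R$, which gives $\mathrm{E}[a_t^2]=4/R$ and agrees with $1/2$ when $R=4$. The theorems here hold for every $c>0$.} For distinct $\bb u,\bb u'\in\Lambda^4$, the matrix $\bb S(\bb u)-\bb S(\bb u')$ is invertible.
\end{thm}

\begin{IEEEproof}
If $\bb p=\pm r\bb e_j$, then $\bb D(\bb p)^2=r^2\bb P_j^2=\|\bb p\|^2\bb I_L$. So \eqref{eq_gram} gives
\[
\bb S(\bb u)^H\bb S(\bb u)=\Bigl(\sum_{k=1}^4\|\bb u_k\|^2\Bigr)\bb I_R .
\]
Each $\|\bb u_k\|^2$ has mean $1$, which proves the first assertion. With only one group present, \eqref{eq_gram} gives in the same way
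\begin{equation}
\label{eq_length}
\|\bb S_k(\bb p)\bb z\|=\|\bb p\|\,\|\bb z\|\qquad(\bb p\in\Lambda).
\end{equation}

Suppose that $\bb S(\bb u)\bb z=\bb S(\bb u')\bb z$ for some $\bb z\ne\bb 0$. Applying \eqref{eq_pyth} to $\bb u-\bb u'$, we get
\begin{equation}
\label{eq_equal}
\bb S_k(\bb u_k)\bb z=\bb S_k(\bb u_k')\bb z\qquad\text{for every }k.
\end{equation}
Comparing lengths by \eqref{eq_length} yields $\|\bb u_k\|=\|\bb u_k'\|$, and hence $\bb u_k'=\pm\bb u_k$. The minus sign would make the vector in \eqref{eq_equal} zero, contrary to \eqref{eq_length}. Thus $\bb u=\bb u'$.
\end{IEEEproof}

\subsection{Relay matrices and initial vector}

\begin{thm}
\label{thm_relay}
Let $M=L$, and for $0\le j<L$ define the unitary matrices
\begin{equation}
\label{eq_A}
\bb A_{j+1}=\begin{bmatrix}\bb P_j&\bb 0\\ \bb 0&\bb P_j\end{bmatrix},\quad
\bb A_{L+j+1}=\begin{bmatrix}\bb 0&-\bb P_j\\ \bb P_j&\bb 0\end{bmatrix}.
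\end{equation}
Then \eqref{eq_relay} holds for $\bb U=c\,\bb S(\bb u)$ and all real $\bb u$. The initial vector $\bb s_0=[1\ 0\ \cdots\ 0]^T$ gives $\bb X_0=\bb I_R$.
\end{thm}

\begin{IEEEproof}
Since $\bb P_j$ commutes with each block of $\bb S=\bb S(\bb u)$, we have $\bb A_{j+1}\bb S=\bb S\bb A_{j+1}$ and
\[
\bb A_{L+j+1}\bb S^*
=\begin{bmatrix}-\bb P_j\bb W^*&-\bb P_j\bb V\\ \bb P_j\bb V^*&-\bb P_j\bb W\end{bmatrix}
=\bb S\bb A_{L+j+1}.
\]
Finally, $\bb P_j\bb e_0=\bb e_j$. So the first column of $\bb A_m$, which is the $m$-th column of $\bb X_0$, is the $m$-th column of $\bb I_R$.
\end{IEEEproof}

This completes the proof of properties 1)--5).

\begin{eg}
For $R=4$ we have $\bb P_0=\bb I_2$ and $\bb P_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, and \eqref{eq_A} returns the four relay matrices displayed in \cite{RaR}. The one bit per channel use code simulated there has $\Lambda=\{\pm\sqrt{1/3}\,\bb e_0,\ \pm\sqrt{5/3}\,\bb e_1\}$. For a unit vector $\bb z$, each $\bb S_k$ sends these four points to two opposite vectors of length $\sqrt{1/3}$ and two opposite vectors of length $\sqrt{5/3}$. Whatever $\bb z$ is, the four images are distinct.
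\end{eg}

\section{Discussion}
\label{sec5}

The proof in \cite{RaR} treats the scaled unitary property and full diversity as separate requirements. It checks the first on the entries of a Gram matrix. For the second it uses a determinant inequality, factors $\det\bb D(\bb x)$ into $L$ signed sums, and examines those sums on differences of signal points. Here the first property, applied to one group at a time, is what proves the second. The Clifford algebra has been replaced by the single formula \eqref{eq_D}, so there is also no need to identify the design with a representation.

Theorems \ref{thm_design} and \ref{thm_signal} use only that the $\bb P_j$ are commuting real symmetric involutions. This allows the restriction to powers of two, noted as a limitation in \cite{RaR}, to be relaxed to all even $R=2L$. Define $\bb D(\bb x)=\sum_jx_j\bb P_j$, where now $\bb P_j$ is diagonal with its first $j$ entries equal to $-1$ and the rest equal to $1$. These $L$ matrices are linearly independent, so the rate is still one, and both theorems hold with the same proofs. In \eqref{eq_A}, replace $\bb P_j$ by $\boldsymbol\Omega^j$, where $\boldsymbol\Omega=\mathrm{diag}(1,\omega,\dots,\omega^{L-1})$ and $\omega=e^{2\pi\ii/L}$. The matrix $\boldsymbol\Omega^j$ is unitary and commutes with the diagonal blocks $\bb V,\bb W,\bb V^*,\bb W^*$, so \eqref{eq_relay} follows as before. If $\bb s_0$ has its first $L$ entries equal to $1/\sqrt L$ and the rest zero, then $\bb X_0=\bb I_2\otimes\bb F$, where $\bb F$ is the unitary Fourier matrix. Thus properties 1)--5) hold with this initial vector. The ingredients of this variant are known: block diagonal Alamouti designs are used for coherent relaying in \cite{RaRmulti}, and diagonal relay matrices in \cite{OgH}.

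\end{document}
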